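\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Imp}{Im}
\DeclareMathOperator{\li}{li}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}
\title[Zeros of $L^{(k)}(s,\chi)$]{Uniform error terms for zeros of the derivatives of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11M26}
\keywords{Dirichlet $L$-function, derivatives, zero counting, Speiser's theorem}

\begin{abstract}
Akatsuka and Suriajaya gave asymptotic formulas for the number of zeros of $L'(s,\chi)$ up to height $T$ and for the sum of their real parts. Their error term is $O(m^{1/2}\log(qT))$, where $m$ is the least prime not dividing the conductor $q$. We remove the factor $m^{1/2}$ from both formulas, unconditionally and for derivatives of every order. Under the generalized Riemann hypothesis we sharpen Ge's estimate for the first formula, and we reduce the error in the second to $O(m+\log\log(qT))$, in which both terms are best possible. We also bound the error in the quantitative Speiser theorem by the number of zeros off the critical line near height $\pm T$.
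\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $k\geq1$, and consider the derivative $L^{(k)}(s,\chi)$ for a primitive character $\chi$ of conductor $q\geq1$. Write $m$ for the least prime not dividing $q$, so that $m\ll\log(2q)$. We always suppose that $T\geq2$ and $qT\geq20$.

Y\i ld\i r\i m \cite{Yi} divided the zeros of $L^{(k)}(s,\chi)$ into trivial, vagrant and nontrivial ones, the last being those in a half-plane $\Rep(s)>-\varepsilon$. We take $\varepsilon=1/2$. For large $q$ this omits only one zero near each negative zero of $L(s,\chi)$; see Proposition \ref{P:left}. Let $N_k(T,\chi)$ count the zeros $\beta_k+i\gamma_k$ of $L^{(k)}(s,\chi)$ with $\beta_k>-1/2$ and $|\gamma_k|\leq T$. Summing over the same zeros, we define $E_k(T,\chi)$ by
\begin{align*}
\sum\Bigl(\beta_k-\frac12\Bigr)
&=\frac{kT}{\pi}\log\log\frac{qT}{2\pi}
+\frac{T}{\pi}\Bigl(\frac12\log m-k\log\log m\Bigr)\\
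&\quad-\frac{2k}{q}\li\Bigl(\frac{qT}{2\pi}\Bigr)+E_k(T,\chi),
\end{align*}
where $\li(x)=\int_2^xdu/\log u$. The function $L'(s,\chi)$ has $O(1)$ zeros in $-1/2<\Rep(s)\leq0$ by \cite[Theorems 1.1 and 1.4]{AS} and \cite[Theorem 9]{LM}, so for $k=1$ one may equally use the condition $\beta_1>0$.

For $q>1$, Akatsuka and Suriajaya \cite[Theorems 1.5 and 1.6]{AS} proved
\begin{align}
N_1(T,\chi)&=\frac{T}{\pi}\log\frac{qT}{2\pi em}+O(m^{1/2}\log(qT)),\label{AS1}\\
E_1(T,\chi)&\ll m^{1/2}\log(qT).\label{AS2}
\end{align}
These extend formulas of Berndt \cite{Be} and of Levinson and Montgomery \cite{LM} for $\zeta(s)$. Under the generalized Riemann hypothesis (GRH), Suriajaya \cite{Su2} sharpened both, and Sakurai \cite{Sa} extended her work to higher derivatives. Still under GRH, Ge \cite{Ge2} reduced the error in \eqref{AS1} to
\begin{equation}\label{Ge}
O\Bigl(\frac{\log(qT)}{\log\log(qT)}+\sqrt{m\log(2m)\log(qT)}\Bigr).
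\end{equation}
When $m\asymp\log(qT)$, even this exceeds the error $O(\log(qT))$ in the classical formula for the zeros of $L(s,\chi)$. Our first theorem reaches the classical error term with no hypothesis.

\begin{Theorem}\label{T1}
We have
\begin{equation}\label{count}
N_k(T,\chi)=\frac{T}{\pi}\log\frac{qT}{2\pi em}+O(\log(qT)).
\end{equation}
If GRH holds for $L(s,\chi)$, the error term may be replaced by
\[
O\Bigl(\frac{\log(qT)}{\log\log(qT)}+\sqrt{m\log(qT)}\Bigr).
\]
The implied constants depend only on $k$.
\end{Theorem}

\begin{Remark}
A proof of GRH has recently been announced; see the preprint \cite{Li}. We do not rely on it, and we state GRH as a hypothesis wherever it is needed.
\end{Remark}

Theorem \ref{T1} comes from a comparison with the number $N(T,\chi)$ of nontrivial zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$ with $|\gamma|\leq T$. Put
\begin{align*}
\Delta_k(T,\chi)&:=N_k(T,\chi)-N(T,\chi)+\frac{T}{\pi}\log m,\\
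D(T,\chi)&:=\#\{\rho:\beta\neq1/2,\ T-1\leq|\gamma|\leq T+1\}.
\end{align*}
Thus $D(T,\chi)\ll\log(qT)$ always, and $D(T,\chi)=0$ under GRH.

\begin{Theorem}\label{T2}
Unconditionally,
\begin{equation}\label{compare}
\Delta_k(T,\chi)\ll\sqrt{(m+\log\log(qT)+D(T,\chi))\log(qT)}.
\end{equation}
If GRH holds for $L(s,\chi)$, then also
\begin{equation}\label{mean}
\frac1m\int_T^{T+m}|\Delta_k(t,\chi)|\,dt\ll(\log\log(qT))^2.
\end{equation}
\end{Theorem}

\begin{Remark}
Ge and Suriajaya \cite[\S4]{GS} asked whether the second term of \eqref{Ge} can be removed. Theorem \ref{T1} removes it when $m\ll\log(qT)/(\log\log(qT))^2$. For every $\chi$, \eqref{mean} removes it for all heights in $[T,T+m]$ except a proportion $O((\log\log(qT))^3/\log(qT))$. We have not been able to remove it for all $\chi$ and all $T$.
\end{Remark}

In the other direction, characters with large $m$ can have large errors at bounded height.

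\begin{Theorem}\label{T3}
There are infinitely many primitive quadratic characters with $m\asymp\log q$ such that, for some $T\in[2,4]$, the error in \eqref{count} has absolute value $\gg(\log q)^{1/2}(\log\log q)^{-2}$.
\end{Theorem}

For the real parts we obtain matching upper and lower bounds.

\begin{Theorem}\label{T4}
Unconditionally,
\[
E_k(T,\chi)\ll m+\log\log(qT)+D(T,\chi)\ll\log(qT).
\]
In particular, GRH for $L(s,\chi)$ implies $E_k(T,\chi)\ll m+\log\log(qT)$.
\end{Theorem}

\begin{Theorem}\label{T5}
Assume GRH for all Dirichlet $L$-functions.
\begin{enumerate}
\item There are infinitely many primitive quadratic characters with $m\asymp\log q$ such that $|E_k(T,\chi)|\gg m\gg\log(qT)$ for some $T\asymp m$.
\item For every fixed $\chi$ we have $E_k(T,\chi)=\Omega_\pm(\log\log T)$ as $T\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The earlier conditional bound \cite[Theorem 1.1]{Su2} was
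\[
E_1(T,\chi)\ll m^{1/2}(\log\log(qT))^2+m\log\log(qT)+m^{1/2}\log q.
\]
For $\zeta^{(k)}(s)$, Akatsuka \cite{Ak} and Suriajaya \cite{Su1} obtained $O((\log\log T)^2)$ on the Riemann hypothesis. The case $q=1$ of Theorems \ref{T4} and \ref{T5} shows that the true maximal order is $\log\log T$.
\end{Remark}

Our last result concerns Speiser's theorem. Let $N^-(T,\chi)$ and $N_1^-(T,\chi)$ count the zeros of $L(s,\chi)$ and of $L'(s,\chi)$ in $0<\Rep(s)<1/2$, $|\Imp(s)|\leq T$. Their difference is $O(m^{1/2}\log(qT))$ by \cite[Theorem 1.9]{AS}. The case of fixed $\chi$ goes back to \cite{LM,GSi}, and Garunk\v{s}tis \cite{Ga} compared the two sets of zeros in small regions.

\begin{Theorem}\label{T6}
We have $N_1^-(T,\chi)=N^-(T,\chi)+O(1+D(T,\chi))$, with an absolute implied constant.
\end{Theorem}

The upper bounds rest on estimates for $\arg(L^{(k)}/L)$ along a horizontal line. Jensen's formula on large discs gives pointwise estimates, as in \cite{Ak,AS,Su2}, but integrating them loses a logarithm. We avoid the loss by factorizing a bounded function on such a disc and integrating each factor separately. The idea of treating a short segment next to the critical line on its own is taken from \cite{Ge1,GS}. The use of the sign of $\Rep(L'/L)$ to the left of that line is from \cite{LM,AS}.

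Section 2 deals with the left half-plane, and \S3 contains the function theory. We prove Theorems \ref{T1}, \ref{T2} and \ref{T4} in \S4, Theorems \ref{T3} and \ref{T5} in \S5, and Theorem \ref{T6} in \S6.

\subsection*{Notation}
We write $s=\sigma+it$ and $\chi(-1)=(-1)^\kappa$ with $\kappa\in\{0,1\}$. We abbreviate
\[
\LL=\log(qT),\qquad D=D(T,\chi),\qquad B=m+\log\LL+D\ll\LL.
\]
Zeros are counted with multiplicity. Unless stated otherwise, constants depend at most on $k$. The letter $C$ denotes a large constant, not always the same.

\section{Zeros of $L^{(k)}(s,\chi)$ on a left half-plane}
For meromorphic $h$, put $P_0[h]=1$ and $P_{j+1}[h]=P_j[h]'+hP_j[h]$. Then $P_j[f'/f]=f^{(j)}/f$. If $h^{(j)}$ is given weight $j+1$, then $P_k[h]$ is a homogeneous polynomial of weight $k$ in $h,\dots,h^{(k-1)}$. Its only term free of derivatives is $h^k$.

The functional equation reads $L(s,\chi)=F(s)L(1-s,\overline\chi)$, where
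\begin{equation}\label{FE}
\frac{F'}{F}(s)=-\log\frac{q}{2\pi}-\frac{\Gamma'}{\Gamma}(1-s)+\frac\pi2\cot\frac{\pi(s+\kappa)}2.
\end{equation}
Let $\sigma\leq-1/4$, let $s_0$ be a point of $2\Z-\kappa$ nearest to $s$, and put $\ell=\log(q(|s|+2))$. By \eqref{FE}, the function $a(z)=(L'/L)(z,\chi)-1/(z-s_0)$ equals $-\ell+O(1)$ on $|z-s|\leq1/8$. Hence its derivatives at $s$ are bounded. Since $L^{(k)}/L=P_k[a]+kP_{k-1}[a]/(z-s_0)$, we get
\begin{equation}\label{leftasym}
\frac{L^{(k)}}{L}(s,\chi)=(-\ell)^k\Bigl(1+O(\ell^{-1})-\frac{k+O(\ell^{-1})}{\ell(s-s_0)}\Bigr).
\end{equation}
This excludes vagrant zeros for large $q$, as was done for $k=1$ in \cite{AS}.

\begin{Proposition}\label{P:left}
Let $q$ be large in terms of $k$. The zeros of $L^{(k)}(s,\chi)$ in $\sigma\leq-1/2$ consist of one simple zero
\[
s_0+\frac{k}{\log(q|s_0|)}+O\Bigl(\frac1{\log^2(q|s_0|)}\Bigr)
\]
for each negative zero $s_0$ of $L(s,\chi)$.
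\end{Proposition}

\begin{proof}
By \eqref{leftasym} every zero has this form. On the circle $|s-s_0|=1/4$ the real part of $(-1)^kL^{(k)}/L$ is positive. So $L^{(k)}$, like $L$, has exactly one zero inside.
\end{proof}

\begin{Lemma}\label{L:line}
The argument of $L^{(k)}/L$ changes by $O(1)$ along any segment of the line $\sigma=-1/2$, indented to the right at any zeros. Moreover,
\begin{multline*}
\int_{-T}^T\log\Bigl|\frac{L^{(k)}}{L}\bigl(-\tfrac12+it,\chi\bigr)\Bigr|dt\\
=2kT\log\log\frac{qT}{2\pi}-\frac{4\pi k}{q}\li\Bigl(\frac{qT}{2\pi}\Bigr)+O(\log\log(3q)).
\end{multline*}
\end{Lemma}

\begin{proof}
By \eqref{leftasym}, $(-1)^kL^{(k)}/L$ has positive real part and modulus $\asymp\ell^k$ on the line once $q(|t|+2)$ is large. What remains is a bounded segment for each of finitely many characters. This proves the first assertion. It also shows that, for a large constant $t_0$, the range $|t|\leq t_0$ contributes $O(\log\log(3q))$ to the integral.

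So let $t_0\leq t\leq T$, $s=-1/2+it$ and $\lambda=\lambda(t)=\log(qt/2\pi)$. Stirling's formula gives $(F'/F)(s)=-\lambda-i/t+O(t^{-2})$, and the derivatives of $F'/F$ are $O(1/t)$. By Leibniz's rule,
\[
(-\lambda)^{-k}\frac{L^{(k)}}L(s,\chi)=1+J(t)+\frac{ik}{t\lambda}+O\Bigl(\frac1{t\lambda^2}+\frac1{t^2}\Bigr),
\]
where
\[
J(t)=\sum_{j=1}^k\binom kj\lambda^{-j}\frac{L^{(j)}}L\bigl(\tfrac32-it,\overline\chi\bigr)\ll\frac1\lambda.
\]
As $ik/(t\lambda)$ is purely imaginary, the integrand equals
\[
k\log\lambda+\Rep\log(1+J(t))+O(t^{-1}\lambda^{-2}+t^{-2}).
\]
The error term has bounded integral. For large $t_0$ we may expand
\[
\log(1+J(t))=\sum_{j\geq1}\sum_{n\geq2}c_{j,n}\lambda^{-j}n^{it},\qquad
\sum_{j,n}|c_{j,n}|\lambda(t_0)^{-j}\ll1.
\]
Partial integration gives $\int_{t_0}^T\lambda^{-j}n^{it}dt\ll\lambda(t_0)^{-j}$, so this term also contributes $O(1)$. Integrating $k\log\lambda$ by parts gives half of the main term. The range $t<0$ gives the other half, on replacing $\chi$ by $\overline\chi$.
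\end{proof}

\section{Variation of the argument on a segment}
Our first lemma controls the argument in the mean along a radius.

\begin{Lemma}\label{L:disc}
Let $g$ be holomorphic in $|z-R|<R$ and nonzero on $(0,R]$. Suppose that $|g(z)|\leq e^V(R/\Rep z)^k|g(R)|$, where $V\geq1$. Let $l(x)$ be the continuous logarithm of $g(x)/g(R)$ with $l(R)=0$. Then
\[
\int_0^R|\Imp l(x)|\,dx\ll RV,\qquad
\int_{\delta/2}^{\delta}|\Rep l(x)|\,dx\ll RV\quad(0<\delta\leq R).
\]
\end{Lemma}

\begin{proof}
Put $z=R(1-\xi)$ and $f(\xi)=e^{-V}(z^2/2R^2)^kg(z)/g(R)$. Since $|z|^2<2R\Rep z$, we have $|f|\leq1$ in the unit disc. The canonical factorization \cite[Chapter II]{Gar} is
\begin{equation}\label{factor}
f(\xi)=c\prod_\alpha b_\alpha(\xi)\exp\Bigl(-\int_{|v|=1}\frac{v+\xi}{v-\xi}\,d\mu(v)\Bigr),\qquad
b_\alpha(\xi)=\frac{|\alpha|}{\alpha}\,\frac{\alpha-\xi}{1-\overline\alpha\xi},
\end{equation}
where $|c|=1$, $\mu$ is a positive measure, and
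\[
\sum_\alpha(1-|\alpha|)+\|\mu\|\leq\log(1/|f(0)|)\ll V.
\]
For $0\leq r<1$ we have
\begin{gather*}
\Bigl|\Imp\frac{v+r}{v-r}\Bigr|\leq\frac{2|\Imp v|}{|r-v|^2},\\
(1-r)\Bigl|\Imp\frac{b_\alpha'}{b_\alpha}(r)\Bigr|
=\frac{(1-r)(1-r^2)(1-|\alpha|^2)|\Imp\alpha|}{|1-\overline\alpha r|^2|r-\alpha|^2}
\leq4(1-|\alpha|)\frac{|\Imp\alpha|}{|r-\alpha|^2}.
\end{gather*}
Also $\int_\R|\Imp w||r-w|^{-2}dr\leq\pi$ for every $w$. So the exponential factor contributes at most $2\pi\|\mu\|$ to $\int_0^1|\arg(f(r)/f(0))|dr$. By Fubini's theorem $b_\alpha$ contributes at most $4\pi(1-|\alpha|)$. This gives the first estimate.

For the second, let $\eta=\delta/R$ and integrate over $\eta/2\leq1-r\leq\eta$. The real part of $(v+r)/(v-r)$ lies in $[0,2/(1-r)]$, so the exponential factor contributes $O(\|\mu\|)$. With $d=1-|\alpha|$ we have
\[
-\log|b_\alpha(r)|\leq\frac12\log\Bigl(1+\frac{4d\eta}{(r-|\alpha|)^2}\Bigr).
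\]
If $d\leq\eta/4$, this is $O(d/\eta)$. Otherwise its integral over $\R$ is $2\pi\sqrt{d\eta}\leq4\pi d$. In both cases $b_\alpha$ contributes $O(d)$. Finally, the factor $(z/R)^{2k}$ contributes $O(1)$.
\end{proof}

If $g$ has no zeros or poles on a real interval $I$, we write $\omega(g;I)$ for the oscillation of a continuous argument of $g$ on $I$. Whenever this symbol appears, the absence of zeros on $I$ is assumed. We recall Backlund's estimate. If $g$ is holomorphic on $|z-c|\leq4r$, and $|g|\leq e^V|g(x_0)|$ there for some $x_0\in[c-r,c+r]$, then
\begin{equation}\label{Backlund}
\omega(g;I)\ll1+V\qquad(I\subset[c-r,c+r]).
\end{equation}
Indeed, apply Jensen's inequality to $g(z)/g(x_0)+\overline{g(\overline z)/g(x_0)}$ with radii $2r$ and $3r$ about $x_0$. It shows that $\Rep(g/g(x_0))$ vanishes $O(1+V)$ times on $[c-r,c+r]$.

In the rest of this section $W$, $W_0$, $W_1$ are finite multisets of non-real numbers, and $S_W(z)=\sum_{w\in W}(z-w)^{-1}$.

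\begin{Lemma}\label{L:weak}
Let $\lambda>0$. For real $x$ outside a set of measure $O(\#W/\lambda)$,
\begin{equation}\label{weak}
|S_W^{(j)}(x)|\leq\lambda^{j+1}\qquad(0\leq j<k).
\end{equation}
\end{Lemma}

\begin{proof}
The function $\sum_w|\Imp w||x-w|^{-2}$ has integral $\pi\#W$. It majorizes $|\Imp S_W|$, and its Hilbert transform is $\Rep S_W$. The case $j=0$ therefore follows from Chebyshev's inequality and the weak $(1,1)$ inequality for the Hilbert transform \cite[Chapter III]{Gar}.

Outside the intervals $|x-\Rep w|\leq1/\lambda$, the function $\Sigma(x)=\sum_w|x-w|^{-2}$ has integral at most $2\lambda\#W$. Hence $\Sigma\leq(\lambda/k!)^2$ outside a set of measure $O(\#W/\lambda)$. It remains to note that $|S_W^{(j)}|\leq j!\,\Sigma^{(j+1)/2}$ for $j\geq1$.
\end{proof}

\begin{Lemma}\label{L:local}
Let $n=\#W$, $M\geq(n+1)/r$ and $V\geq0$. Let $a$ be holomorphic with $|a|\leq M$ on $|z-c|\leq5r$, and put $\phi=P_k[a+S_W]$. Suppose that $|\phi|\geq e^{-V}M^k$ on a set $\EE\subset[c-r,c+r]$ of measure at least $r/10$. Then $\omega(\phi;I)\ll1+n+V$ for $I\subset[c-r,c+r]$.
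\end{Lemma}

\begin{proof}
We move the terms with $|w-c|>6r$ into $a$, after which $|a|\leq2M$. Put $h=a+S_W$ and $Q(z)=\prod_w((z-w)/r)$. On $|z-c|\leq4r$, Cauchy's estimates give $Q^{j+1}h^{(j)}\ll(10^nM)^{j+1}$. So $Q^k\phi$ is holomorphic and $O(10^{kn}M^k)$ there.

Since $\int_\R\log^+(1/|Q|)dx\leq2nr$, some $x_0\in\EE$ has $|Q(x_0)|\geq e^{-20n}$. Now apply \eqref{Backlund} to $Q^k\phi$, and use $\omega(Q;I)\leq\pi n$.
\end{proof}

Let $C_1=C_1(k)$ be sufficiently large. We say that $a$ is \emph{$K$-dominant} at $c>0$ if $a$ is holomorphic with positive real part in $|z-c|<c/2$, and $|a(c)|\geq C_1K/c$.

\begin{Lemma}\label{L:dom}
Let $K\geq\max\{1,\#W\}$ and $\phi=P_k[a+S_W]$.
\begin{enumerate}
\item If $a$ is $K$-dominant at $c$, then $|\phi|\geq\frac12(|a(c)|/3)^k\geq c^{-k}$ on $[4c/5,6c/5]$, outside a set of measure at most $c/100$.
\item If $a$ is $K$-dominant at every point of a compact interval $I\subset(0,\infty)$, then $\omega(\phi;I)\ll K$.
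\end{enumerate}
\end{Lemma}

\begin{proof}
For $|z-c|\leq c/4$, Schwarz's lemma gives $|a(z)-a(c)|\leq\frac12|a(z)+\overline{a(c)}|$, so $1/3\leq|a(z)/a(c)|\leq3$. For $x\in[4c/5,6c/5]$ and $1\leq j<k$ it follows that
\[
a^{(j)}(x)\ll|a(c)|c^{-j}\leq|a(c)|^{j+1}/C_1.
\]
Take $\lambda=C_1^{-1/2}|a(c)|$. At each such $x$ where \eqref{weak} holds, we have $\phi(x)=a(x)^k(1+O(C_1^{-1/2}))$, and hence
\begin{equation}\label{close}
|\phi(x)/a(x)^k-1|\leq1/2.
\end{equation}
The exceptional set has measure $O(C_1^{-1/2}c)$, which proves (1). If $W$ has no point in $|z-c|\leq c/2$, then $S_W^{(j)}(x)\ll Kc^{-j-1}$, and there are no exceptions.

For (2), cut $I$ at the points $c_i=(21/20)^i\min I$. Let $n_i$ be the number of $w\in W$ with $|w-c_i|\leq c_i/2$, so that $\sum n_i\ll K$. On a run of consecutive pieces with $n_i=0$, \eqref{close} and $\Rep a>0$ bound the oscillation by $(k+1)\pi$. There are $O(K)$ maximal runs.

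If $n_i\geq1$, we move the other terms of $S_W$ into $a$. Their sum is $O(K/c_i)$ on $|z-c_i|\leq c_i/4$. By (1), Lemma \ref{L:local} applies with $c=c_i$, $r=c_i/20$, $M\asymp|a(c_i)|$ and $V\ll1$. So this piece contributes $O(n_i)$.
\end{proof}

The next lemma takes us up to the critical line. It places no restriction on the size of $W_0$.

\begin{Lemma}\label{L:cross}
Let $K\geq\max\{1,\#W_1\}$ and $W_0\subset i\R$. Let $A$ be holomorphic with $|A|\leq K/\delta$ on $|z|\leq5\delta$. Put $h=A+S_{W_0}+S_{W_1}$ and $\phi=P_k[h]$. If $|\phi|\geq e^{-K}\delta^{-k}$ on a subset of $[0,\delta]$ of measure at least $\delta/6$, then $\omega(\phi;[0,\delta])\ll K$.
\end{Lemma}

\begin{proof}
The function
\[
\nu(x)=x\Rep S_{W_0}(x)=\sum_{w\in W_0}\frac{x^2}{x^2+|w|^2}\qquad(x\geq0)
\]
is continuous and nondecreasing, with $\nu(0)=0$. Let $r$ be the largest number in $(0,\delta]$ with $\nu(r)\leq4C_1K$.

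Suppose that $r<\delta$ and $c\in[r,\delta]$. Harnack's inequality gives $\Rep S_{W_0}(z)\geq\nu(c)/(3c)$ in $|z-c|<c/2$, so $A+S_{W_0}$ is $K$-dominant at $c$. By Lemma \ref{L:dom}(2), $\omega(\phi;[r,\delta])\ll K$.

It remains to treat $[0,r]$. We have $|\phi|\geq e^{-K}r^{-k}$ on a set $\EE\subset[0,r]$ of measure at least $r/6$. This is the hypothesis if $r=\delta$, and it follows from Lemma \ref{L:dom}(1) at $c=r$ otherwise. Let $W$ consist of $W_1$ and the points of $W_0$ with $|w|\leq10r$. Then $\#W\leq K+101\nu(r)\ll K$. For the other points of $W_0$ and $|z|\leq5r$,
\[
\frac1{z-w}+\frac1w\ll\frac{r}{r^2+|w|^2}.
\]
Thus $h=a+S_W$, where $a=c_*+O(K/r)$ on $|z|\leq5r$ for some constant $c_*$.

Put $M=C(|c_*|+K/r)$. By Lemma \ref{L:weak} with $\lambda=CK/r$, there is a set $\EE'\subset\EE$ of measure at least $r/10$ on which $h=c_*+O(K/r)$ and $h^{(j)}\ll(K/r)^{j+1}$ for $1\leq j<k$. On $\EE'$ we then have $\phi=c_*^k+O(M^{k-1}K/r)$. Hence either $|\phi|\gg M^k$ on $\EE'$, or $M\ll K/r$. In the latter case $|\phi|\gg e^{-K}K^{-k}M^k$ on $\EE'$. In both cases Lemma \ref{L:local} applies with $c=0$ and $V\ll K$.
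\end{proof}

\section{Zeros of $L^{(k)}(s,\chi)$ in $\Rep(s)>-1/2$}
We normalize the derivative by
\[
G(s,\chi)=\frac{m^sL^{(k)}(s,\chi)}{\chi(m)(-\log m)^k},\qquad H(s,\chi)=\frac{G(s,\chi)}{L(s,\chi)}.
\]
The Dirichlet coefficients of $(-1)^kL^{(k)}/L$ are $\chi(n)\Lambda_k(n)$, where the generalized von Mangoldt function satisfies $0\leq\Lambda_k(n)\leq\log^kn$ and $\Lambda_k(m)=\log^km$. Hence both $|G-1|$ and $|H-1|$ are at most
\begin{equation}\label{major}
\sum_{n>m}\Bigl(\frac{\log n}{\log m}\Bigr)^k\Bigl(\frac mn\Bigr)^\sigma\leq
\begin{cases}
c_0m/\sigma&(\sigma\geq9/8),\\
\frac12(1+1/m)^{2c_0m-\sigma}&(\sigma\geq2c_0m),
\end{cases}
\end{equation}
with $c_0=c_0(k)\geq1$. The first bound follows from $(\log n/\log m)^k\ll(n/m)^{1/16}$ and comparison with an integral. The second follows from the first at $\sigma=2c_0m$.

Call $T$ \emph{admissible} if $LL^{(k)}$ has no zeros with $\sigma\geq-1/2$ and $t=\pm T$. The other $T$ form a discrete set. Our counting functions are continuous from the right, and $D(T',\chi)\leq D(T,\chi)$ for $T'$ slightly larger than $T$. So it suffices to prove the upper bounds for admissible $T$. We may also suppose that $qT$ is large, since otherwise only finitely many characters and zeros are involved. Write
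\[
\log H(\tfrac12+x+iT,\chi)=u(x)+i\theta(x)\qquad(x\geq-1),
\]
taking the continuous branch that tends to $0$ as $x\to\infty$.

\begin{Proposition}\label{P:arg}
The following estimates hold.
\begin{enumerate}
\item $\int_0^\infty|\theta(x)|dx\ll B$, and $\int_{\delta/2}^\delta|u(x)|dx\ll B$ for $0<\delta\leq1/2$.
\item $\theta(0)\ll\sqrt{B\LL}$.
\item $\theta(x)-\theta(0)\ll1+D$ for $-1\leq x\leq0$.
\end{enumerate}
\end{Proposition}

We need some standard facts about $h(z)=(L'/L)(\frac12+iT+z,\chi)$. Let $W$ be the multiset of all zeros of $L(\frac12+iT+z,\chi)$ in $|z|\leq6$. By \cite[Lemmas 12.1 and 12.6]{MV}, the Euler product and \eqref{FE},
\begin{equation}\label{PF1}
\#W\ll\LL,\qquad h(z)=S_W(z)+O(\LL)\quad(|z|\leq5).
\end{equation}
Divide the points $\rho-\frac12-iT$ with $|\gamma-T|\leq1$ into $W_0$ and $W_1$, according as $\beta=1/2$ or not. Then $\#W_1\leq D$, and \eqref{PF1} gives
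\begin{equation}\label{PF2}
h=A+S_{W_0}+S_{W_1},\qquad A(z)\ll\LL\quad(|z|\leq5,\ |\Imp z|\leq15/16).
\end{equation}
The Hadamard product \cite[Corollary 10.18]{MV} gives
\begin{equation}\label{Had}
\Rep\frac{L'}L(s,\chi)=-\frac12\log\frac q\pi-\frac12\Rep\frac{\Gamma'}\Gamma\Bigl(\frac{s+\kappa}2\Bigr)+\sum_\rho\frac{\sigma-\beta}{|s-\rho|^2},
\end{equation}
with the extra term $-\Rep(1/s+1/(s-1))$ when $q=1$. Note also that $\theta$ and $\arg P_k[h]$ differ by a constant on $[-1,\infty)$.

\begin{proof}[Proof of Proposition \ref{P:arg}]
(1) We use Lemma \ref{L:disc} twice. First take $g(z)=H(\frac98+iT+z,\chi)$ and radius $2c_0m$. By \eqref{major} we may take $V\ll1$. Using \eqref{major} for large $x$ as well, we obtain
\[
\int_{5/8}^\infty|\theta(x)|dx\ll m,\qquad\int_{3/4}^{7/8}|u(x)|dx\ll m.
\]
Hence there is $R\in[3/4,7/8]$ with $u(R),\theta(R)\ll m$.

Next put
\[
b(z)=\prod_{w\in W_1,\ \Rep w>0}\frac{z-w}{z+\overline w},\qquad g(z)=b(z)^kH(\tfrac12+iT+z,\chi).
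\]
For $\Rep z>0$ we have $|b(z)|\leq1$, and $|b(z)/(z-w)|\leq1/\Rep z$ for every $w$ in $W_0$ or $W_1$. So \eqref{PF2} gives $b^{j+1}h^{(j)}\ll(\LL/\Rep z)^{j+1}$ in $|z-R|<R$. Thus $g$ is holomorphic there, and $g(z)\ll m^3(\LL/\Rep z)^k$.

Each factor of $b(R)$ has modulus at least $1/5$, so $\log(1/|g(R)|)\leq C(m+D)$. Lemma \ref{L:disc} therefore applies with $V\ll B$. On $[0,1]$ each factor of $b$ has argument of oscillation at most $2\pi$, and the logarithm of its modulus has integral $O(1)$. Removing $b^k$ thus costs $O(D)$, and (1) follows.

(2) Put $\delta=\frac16\min\{1,\sqrt{B/\LL}\}\asymp\sqrt{B/\LL}$. By (1),
\[
|u(x)|+|\theta(x)|\ll B/\delta\ll\sqrt{B\LL}
\]
on a subset of $[\delta/2,\delta]$ of measure at least $\delta/4$. The quantities $D$, $\delta\LL$, $\log m$ and $\log(1/\delta)$ are all $O(\sqrt{B\LL})$. So Lemma \ref{L:cross} applies to \eqref{PF2} with $K=C\sqrt{B\LL}$, and this gives (2).

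(3) Put $\widetilde h(z)=-h(-z)$ and $a=\widetilde h-S_{-W_1}$. Then
\[
P_k[\widetilde h](x)=(-1)^kP_k[h](-x),\qquad a(z)=-A(-z)+S_{-W_0}(z).
\]
Let $0<\Rep z\leq3/2$, $|\Imp z|\leq1/2$ and $s=\frac12+iT-z$. By \eqref{Had},
\[
\Rep a(z)=\frac\LL2+O(1)-\sideset{}{'}\sum_\rho\frac{\sigma-\beta}{|s-\rho|^2},
\]
where the zeros defining $W_1$ are omitted. The terms of the sum with $\beta=1/2$ are negative. The other zeros satisfy $|t-\gamma|\geq1/2$ and come in pairs $\rho$, $1-\overline\rho$. Such a pair contributes
\[
(2\sigma-1)\frac{(\sigma-\frac12)^2-(\beta-\frac12)^2+(t-\gamma)^2}{|s-\rho|^2|s-1+\overline\rho|^2}\leq0
\]
to the sum. Hence $\Rep a(z)\geq\LL/3$.

Put $\delta=3C_1(1+D)/\LL$, and suppose first that $\delta\leq1/6$. Then $a$ is $(1+D)$-dominant on $[\delta,1]$, and Lemma \ref{L:dom}(2) handles this interval. Lemma \ref{L:dom}(1) at $c=\delta$ supplies the lower bound required in Lemma \ref{L:cross}. That lemma, with $K=C(1+D)$, handles $[0,\delta]$.

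If $\delta>1/6$, then $\LL\ll1+D$. By \eqref{leftasym} we have $|P_k[h]|\gg\LL^k$ on $[-1,-3/4]$. So Lemma \ref{L:local}, applied to \eqref{PF1} with $c=0$ and $r=1$, gives the sufficient bound $O(\LL)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} and of \eqref{compare}]
Let $\theta^*$ be the sum of the functions $\theta$ belonging to $\chi$ and to $\overline\chi$. Thus $\theta^*(x)$ is the value of $\arg H(s,\chi)$ at $\frac12+x+iT$ minus its value at $\frac12+x-iT$.

Apply the argument principle to $H$ on the half-strip $\sigma>-1/2$, $|t|<T$. Along the left side the argument changes by $-2T\log m+O(1)$, by Lemma \ref{L:line}. A zero of $L$ at $0$ or a pole at $1$ contributes $O(1)$. Hence
\begin{equation}\label{Delta}
2\pi\Delta_k(T,\chi)=\theta^*(-1)+O(1),
\end{equation}
and \eqref{compare} follows from Proposition \ref{P:arg}(2) and (3).

Littlewood's lemma on the same half-strip gives
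\begin{multline*}
2\pi\Bigl(\sum(\beta_k+\tfrac12)-\sum_{|\gamma|\leq T}(\beta+\tfrac12)\Bigr)
=\int_{-T}^T\log\Bigl|\frac{L^{(k)}}L(-\tfrac12+it,\chi)\Bigr|dt\\
-2T(\tfrac12\log m+k\log\log m)+\int_{-1}^\infty\theta^*(x)dx+O(1).
\end{multline*}
We subtract $2\pi(N_k(T,\chi)-N(T,\chi))$, evaluated by \eqref{Delta}. Since $\sum_{|\gamma|\leq T}(\beta-\frac12)=0$ by symmetry, Lemma \ref{L:line} yields
\[
2\pi E_k(T,\chi)=\int_{-1}^\infty\theta^*(x)dx-\theta^*(-1)+O(\log\log(3q)).
\]
By Proposition \ref{P:arg}(3) this becomes
\begin{equation}\label{Eform}
2\pi E_k(T,\chi)=\int_0^\infty\theta^*(x)dx+O(D+\log\log(3q)).
\end{equation}
Theorem \ref{T4} now follows from Proposition \ref{P:arg}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The difference $N(T,\chi)-\frac T\pi\log\frac{qT}{2\pi e}$ is $O(\LL)$ unconditionally \cite[\S14.1]{MV}, and $O(\LL/\log\LL)$ under GRH \cite{Se}. Combine these estimates with \eqref{compare}.
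\end{proof}

\begin{proof}[Proof of \eqref{mean}]
Under GRH, the partial fraction formula and \eqref{major} give
\begin{equation}\label{Hup}
H(s,\chi)\ll m^2\Bigl(1+\frac1{\sigma-1/2}\Bigr)^k\log^k(q(|t|+2))\qquad(\sigma>1/2),
\end{equation}
except near the pole at $s=1$ when $q=1$. Put $\delta=1/\LL$ and $v(x,t)=\log^+(1/|H(\frac12+x+it,\chi)|)$. The function
\[
g(s)=H(s,\chi)\Bigl(\frac{s-1}{s}\cdot\frac{m}{s-iT+m}\Bigr)^k
\]
is holomorphic on $\sigma\geq\frac12+\delta/2$, where it satisfies $|g|\leq|H|$ and $|g|\leq\LL^C$.

Let $\delta/2\leq x\leq3c_0m$. By \eqref{major} we have $|g|\gg1$ at $\frac12+x+2c_0m+iT$. For the half-plane $\sigma>\frac12+x$, the Poisson kernel at this point is $\gg1/m$ on $T\leq t\leq T+m$. Poisson's inequality for the nonpositive subharmonic function $\log|g/\LL^C|$ therefore gives
\begin{equation}\label{vmean}
\int_T^{T+m}v(x,t)dt\ll m\log\LL.
\end{equation}

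Now let $t\in[T,T+m]$ be admissible, and note that $\log(qt)\asymp\LL$. Cover $[\delta,2c_0m]$ by $O(\log\LL)$ intervals $[x_i,x_{i+1}]$ with $x_i=(9/8)^i\delta$. By \eqref{Hup}, and \eqref{Backlund} with $c=x_i$ and $r=x_i/8$, the argument of $H(\frac12+x+it,\chi)$ varies by $O(\log\LL+v(x_i,t))$ on the $i$-th interval. On $[0,\delta]$ it varies by $O(K)$, by Lemma \ref{L:cross} with
\[
K=C\Bigl(\log\LL+\frac1\delta\int_{\delta/2}^\delta v(x,t)dx\Bigr).
\]
We add these bounds and integrate over $t$ using \eqref{vmean}, and we do the same for $\overline\chi$. Then \eqref{Delta} and Proposition \ref{P:arg}(3) give \eqref{mean}. This completes the proof of Theorem \ref{T2}.
\end{proof}

\section{Lower bounds for the error terms}
We begin with Theorem \ref{T3}. The pigeonhole step is the classical way of producing polynomials with coefficients $0,\pm1$ and a zero of high order; compare \cite{BEK}.

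\begin{proof}[Proof of Theorem \ref{T3}]
Let $C_2$ be a large constant, let $y$ be large in terms of $C_2$, and put
\[
\sigma_0=C_2\sqrt y\log y,\qquad s_0=\sigma_0+3i,\qquad K=\Bigl\lfloor\frac{y}{10\sigma_0\log y}\Bigr\rfloor.
\]
For each set $S$ of primes in $(y,2y]$, consider the first $K$ Taylor coefficients at $s_0$ of $\sum_{p\in S}(\log p)^k(y/p)^s$. They have modulus at most $y^2$. The disc of radius $y^2$ can be covered by $e^{5\sigma_0}$ sets of diameter $e^{-2\sigma_0}$, and by the prime number theorem there are more than $e^{5K\sigma_0}$ sets $S$. Subtracting two sums, we find $\epsilon_p\in\{0,\pm1\}$, not all zero, such that the first $K$ Taylor coefficients of $\sum\epsilon_p(\log p)^k(y/p)^s$ have modulus at most $e^{-2\sigma_0}$. Put $\epsilon_p=0$ for the other primes $p\leq10y$.

Let $q_0$ be twice the product of the primes $p\leq10y$ with $\epsilon_p=0$, and let $\chi_0$ be the primitive quadratic character modulo $q_0$. By Linnik's theorem \cite[Chapter 18]{IK}, a reduced residue class modulo $Q$ contains a prime of size $Q^{O(1)}$. So there is a prime $p_0\equiv1\pmod{q_0}$ with $\log p_0\ll y$ and $(\frac{p_0}p)=\epsilon_p\chi_0(p)$ whenever $\epsilon_p\neq0$. By quadratic reciprocity, the primitive character $\chi=\chi_0(\frac{\cdot}{p_0})$ has $\chi(p)=\epsilon_p$ for all $p\leq10y$. Moreover $y<m\leq2y$ and $\log q\asymp y$.

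The terms $n>10y$ contribute $O(e^{-2\sigma_0})$ to $y^sL^{(k)}(s,\chi)$ on $|s-s_0|\leq1$. Multiplying by $(m/y)^s$, we see that the first $K$ Taylor coefficients of $G(s,\chi)$ at $s_0$ are $O(e^{-\sigma_0})$.

We claim that $G$ has at least $K$ zeros in $|s-s_0|\leq y^{-2}$. Suppose that its zeros there are $z_1,\dots,z_n$ with $n<K$, and put
\[
G_1(s)=y^{-2}G(s,\chi)\prod_{j\leq n}\frac{s+\overline{z_j}-4}{s-z_j}.
\]
By \eqref{major}, $|G_1|\leq1$ in $\sigma>2$, and $|G_1(s_1)|\geq y^{-2}/2$ at $s_1=2c_0m+3i$. Map this half-plane to the unit disc by $\xi=(s-s_1)/(s+\overline{s_1}-4)$, and factorize $G_1$ as in \eqref{factor}. Then $\sum(1-|\alpha|)+\|\mu\|\ll\log y$.

If $|s-s_0|\leq y^{-2}/2$, then $1-|\xi|\gg\sigma_0/y$, and every Blaschke factor has $|b_\alpha(\xi)|\geq y^{-3}$. Consequently
\[
-\log|b_\alpha(\xi)|\ll(1-|b_\alpha(\xi)|^2)\log y\ll\frac{1-|\alpha|}{1-|\xi|}\log y.
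\]
The exponential factor contributes at most $2\|\mu\|/(1-|\xi|)$ to $-\log|G_1|$. So on this small disc $-\log|G_1(s)|\ll y(\log y)^2/\sigma_0=\sigma_0/C_2^2$.

Since also $K\log y\leq\sigma_0/C_2^2$, Cauchy's estimates show that the first $K$ Taylor coefficients of $G_2(s)=\prod_j(s-z_j)/G(s,\chi)$ are at most $\exp(O(\sigma_0/C_2^2))$ in modulus. The coefficient of $(s-s_0)^n$ in $GG_2$ equals $1$. Thus $1\leq\exp(-\sigma_0+O(\sigma_0/C_2^2))$, which is false for large $C_2$. This proves the claim.

Hence $N_k(T,\chi)$ increases by at least $K\gg\sqrt y/(\log y)^2$ on the interval $|T-3|\leq2y^{-2}$, while the main term in \eqref{count} changes by $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(1)]
By Maynard's theorem \cite{Ma}, infinitely many intervals of some fixed length contain four primes. Discarding the third or the fourth, we find fixed integers $0<d_1<d_2$ with $d_2\neq2d_1$ such that $m$, $m+d_1$, $m+d_2$ are all prime for infinitely many $m$. Let $q$ be twice the product of all the other primes up to $2m$, and let $\chi$ be the primitive quadratic character modulo $q$. Then $m$ is the least prime not dividing $q$, and $\log q\asymp m$.

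Along a subsequence the signs $\epsilon_j=\chi(m+d_j)/\chi(m)$ are constant. Then
\[
G(mz,\chi)\longrightarrow1+\epsilon_1e^{-d_1z}+\epsilon_2e^{-d_2z}
\]
locally uniformly in $\Rep z>0$. If all roots of $1+\epsilon_1X^{d_1}+\epsilon_2X^{d_2}$ lay on the unit circle, this polynomial would equal its reverse up to sign, forcing $d_2=2d_1$. The product of the roots has modulus $1$, so one root lies inside the circle. Thus the limit has a zero $z_0$ with $\Rep z_0>0$, and by periodicity we may take $\Imp z_0>0$. By Hurwitz's theorem, $L^{(k)}(s,\chi)$ has a zero $\beta_k+i\gamma_k=m(z_0+o(1))$.

This zero contributes $\gg m$ to the jump of $E_k(T,\chi)$ at $T=\gamma_k$. Negative contributions can come only from zeros with $-1/2<\sigma<1/2$ and $t=\pm\gamma_k$. There are $O(1)$ of these. To see this, apply the argument principle to $H$ on thin rectangles around them in $\sigma<1/2$, and use Proposition \ref{P:arg}(3) with $D=0$. So the jump is $\gg m$, and $|E_k|\gg m$ on one side of it.
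\end{proof}

For the rest of this section $\chi$ is fixed, constants may depend on it, and GRH is assumed. Put
\[
\Phi(s)=\int_0^1e^{(1-s)y}dy=\frac{e^{1-s}-1}{1-s}.
\]
We prescribe the shape of $L'/L$ by means of a Riesz product, in the spirit of the resonance method \cite{So}.

\begin{Lemma}\label{L:res}
Let $\KK$ be a compact subset of $\sigma>1/2$. For every large $n$ there is $\tau_n$, with $\log\log\tau_n=n+O(1)$ and with $\tau_n$, $\tau_n\pm3$ admissible, such that
\[
-\frac{L'}L(s+i\tau_n,\psi)=\frac{\Phi(s)^n}{2\varphi(q)}+O_\KK(1)\qquad(s\in\KK,\ \psi=\chi,\overline\chi).
\]
\end{Lemma}

\begin{proof}
Take a compact neighbourhood $\KK'$ of $\KK$ contained in $\sigma\geq\frac12+2\varepsilon$, for some small $\varepsilon>0$. Constants in this proof may depend on $\KK'$. Put $Y=\exp(2e^n)$ and $X=Y^5$. For $s\in\KK'$ and $\tau\in[X,2X]$ we have
\begin{equation}\label{short}
-\frac{L'}L(s+i\tau,\psi)=\sum_{p\leq Y}c_pp^{-i\tau}+O(1),\qquad c_p=\frac{\psi(p)\log p}{p^s}\Bigl(1-\frac pY\Bigr).
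\end{equation}
This is trivial for $\sigma\geq5/4$. Otherwise integrate $-(L'/L)(s+i\tau+z,\psi)Y^z/(z(z+1))$ over $\Rep z=2$, and move the line to $\Rep(s+z)=\frac12+\varepsilon$. The new integral is $O(Y^{-\varepsilon}\log X)$, a pole at $1$ contributes $O(Y/X^2)$, and the higher prime powers contribute $O(1)$. Note that $\sum|c_p|^2\ll1$.

Let $f_n$ be the $n$-fold convolution of the indicator function of $[0,1]$. It is supported on $[0,n]$, it satisfies $0\leq f_n\leq1$ and $|f_n'|\leq1$, and $\int f_n(y)e^{(1-s)y}dy=\Phi(s)^n$. Put $a_p=f_n(\log p)$ for $p\equiv1\pmod q$, and $a_p=0$ otherwise. Under GRH we have $\vartheta(x;q,1)=x/\varphi(q)+O(x^{1/2}\log^2(2x))$ \cite[\S13.1]{MV}. So partial summation gives
\begin{equation}\label{bias}
\sum_pa_pc_p=\sum_p\frac{a_p\log p}{p^s}+O(1)=\frac{\Phi(s)^n}{\varphi(q)}+O(1).
\end{equation}

Define
\[
\Pi(\tau)=\prod_p(1+a_p\cos(\tau\log p))\geq0,\qquad Z_\psi(s,\tau)=\sum_{p\leq Y}c_p\bigl(p^{-i\tau}-\tfrac12a_p\bigr).
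\]
Since $\prod_{p\leq e^n}p\leq Y$, both $\Pi$ and $\Pi|Z_\psi|^2$ are linear combinations of functions $(l_1/l_2)^{i\tau}$ with integers $1\leq l_1,l_2\leq Y^2$. The moduli of the coefficients sum to $O(Y^2)$. Hence their means over $[X,2X]$ equal their constant terms up to $O(Y^4/X)$.

By unique factorization, the constant terms may be computed by treating the $p^{-i\tau}$ as independent and uniform on the unit circle. They are $1$ and $\sum|c_p|^2(1-a_p^2/4)\ll1$. So the area integral $\sum_\psi\iint_{\KK'}|Z_\psi(s,\tau)|^2d\sigma\,dt$ is $O(1)$ for a set of $\tau\in[X,2X]$ of positive measure. Choose $\tau_n$ in this set with $\tau_n$, $\tau_n\pm3$ admissible. The mean value inequality gives $Z_\psi(s,\tau_n)\ll1$ on $\KK$, and the lemma follows from \eqref{short} and \eqref{bias}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(2)]
Put
\[
U(t)=\int_0^\infty x\log\bigl|H(\tfrac12+x+it,\chi)H(\tfrac12+x+it,\overline\chi)\bigr|\,dx.
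\]
This function is continuous, because the integrand has only logarithmic singularities. At admissible $T$, the Cauchy--Riemann equations, partial integration and \eqref{Eform} give
\begin{equation}\label{Uprime}
U'(T)=\int_0^\infty\theta^*(x)dx=2\pi E_k(T,\chi)+O(1).
\end{equation}

Fix a small $\eta>0$, and let $n$ be large in terms of $\eta$. Apply Lemma \ref{L:res} to a neighbourhood of the rectangle $\frac12+\eta\leq\sigma\leq1+4c_0m$, $|t|\leq2c_0m$. On the rectangle we get $(L'/L)^{(j)}(s+i\tau_n,\psi)\ll_\eta n^j\max\{1,|\Phi(s)|\}^n$ for $0\leq j<k$, and hence
\begin{equation}\label{Hres}
\log|H(s+i\tau_n,\psi)|\leq kn\log^+|\Phi(s)|+O_\eta(\log n).
\end{equation}
For real $s\in[\frac12+\eta,1-\eta]$, convexity gives $\log\Phi(s)\geq(1-s)/2$. There the term $(L'/L)^k$ dominates $P_k[L'/L]$, so \eqref{Hres} holds with equality.

By Proposition \ref{P:arg}(1), summed dyadically, the range $x\leq\eta$ contributes $O(\eta n)$ to each of $U(\tau_n)$ and $U(\tau_n\pm3)$. For $\sigma\geq1/2$ we have $|\Phi(\sigma\pm3i)|\leq(1+\sqrt e)/3<1$. So \eqref{Hres} and \eqref{major} give
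\[
U(\tau_n\pm3)\leq C\eta n.
\]

The range $\eta\leq x\leq\frac12-\eta$ contributes at least $n/50$ to $U(\tau_n)$, since $\int_0^{1/2}x(\frac12-x)dx=1/48$. For the remaining range we apply Lemma \ref{L:disc} to $g(z)=H(1-2\eta+i\tau_n+z,\psi)$ with $R=2c_0m$. As $|\Phi(s)|\leq e^{2\eta}$ for $\sigma\geq1-2\eta$, we may take $V=3k\eta n$. Summing over the dyadic intervals between $\eta$ and $R$, and using \eqref{major} beyond, we see that $x\geq\frac12-\eta$ contributes $O(\eta n\log(1/\eta))$.

Thus $U(\tau_n)-U(\tau_n\pm3)\geq n/100$ if $\eta$ is small enough. By \eqref{Uprime}, $E_k(T,\chi)\gg n$ somewhere in $[\tau_n-3,\tau_n]$, and $-E_k(T,\chi)\gg n$ somewhere in $[\tau_n,\tau_n+3]$. Since $n\sim\log\log\tau_n$, the theorem follows.
\end{proof}

\section{A quantitative form of Speiser's theorem}
\begin{proof}[Proof of Theorem \ref{T6}]
Let $k=1$. As in \S4, we may suppose that $T$ is admissible and $qT$ is large. Take the rectangle with vertices $\pm\frac12\pm iT$, indented inwards by small semicircles at the zeros of $LL'$ on its vertical sides. The functions $L$ and $L'$ have $O(1)$ zeros in $-1/2<\sigma\leq0$. So the change of $\arg(L'/L)$ around the contour is
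\[
2\pi\bigl(N_1^-(T,\chi)-N^-(T,\chi)\bigr)+O(1).
\]
The left side contributes $O(1)$ by Lemma \ref{L:line}. The horizontal sides contribute $O(1+D)$ by Proposition \ref{P:arg}(3), applied to $\chi$ and $\overline\chi$.

On the right side we argue as in \cite[\S4]{AS}. By symmetry, the sum in \eqref{Had} vanishes on $\sigma=1/2$ away from the zeros, as does the extra term for $q=1$. Hence $\Rep(L'/L)\leq-1$ there once $q(|t|+2)$ is large. In this range the real part is also negative on small left semicircles about the zeros of $L$, because the polar part of $L'/L$ has nonpositive real part on them. The rest of the right side is a fixed bounded path, and it occurs only for finitely many characters. So the right side contributes $O(1)$, and the theorem follows.
\end{proof}

\end{document}
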